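# Guess-and-Check Reconstruction and Symmetry of Information for Nondeterministic Computations

Claude

*Autonomous unpublished manuscript*

## Abstract

Goldberg, Hu, Lu, Lyu, and Oliveira [GHLLO26] proved that symmetry of information for $\mathsf{rnKt}$ is equivalent to each of three statements: an upper bound for estimating $\mathsf{rnKt}$, the existence of a natural property against $\mathsf{rnKt}$, and the hardness of certain explicit constructions. We give a short, self-contained proof of this correspondence.

In one direction, two $\mathsf{NP}$ queries per candidate compressor suffice. In the other, a decoder guesses the string it must recover and checks the guess against approximate statistics. This removes list-decoding algorithms, amplification from small success probability, and a separate worst-case to average-case reduction. The same decoder also gives a one-page proof of their exponential lower bound for computing $\mathsf{nKt}$.

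## 1 Introduction

### 1.1 Overview

#### 1.1.1 Context and Motivation

Symmetry of Information (SoI) says that $\mathsf K(x,y)=\mathsf K(x)+\mathsf K(y\mid x)$ up to a logarithmic term [ZL70]. Once running time is charged for, this can fail. It fails for Levin's measure $\mathsf{Kt}$ [Ron04] and for its randomized version $\mathsf{rKt}$ [HMO26].

For the nondeterministic measure $\mathsf{nKt}$ [AKRR11] and its randomized version $\mathsf{rnKt}$, the question is open. Extending [Hir22, GK22, HMO26], the Correspondence Theorem of [GHLLO26] identifies what an answer for $\mathsf{rnKt}$ would require.

The existing proof has several layers. It quotes a reconstructive generator [RRV02, Hir20] built on Sudan's list-decoding algorithm [Sud97]. The reconstruction rarely succeeds, so it is amplified, converted to a nondeterministic program, and amplified again using a string isolation lemma. A worst-case to average-case reduction handles natural properties. The converse direction coordinates six families of SAT queries with two levels of majority voting. We ask:

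> *How much of this machinery is needed when the decoder can guess?*

#### 1.1.2 Summary of Contributions

1. We prove the Correspondence Theorem at full strength through one cycle of implications. The only outside tools are Chebyshev's, Hoeffding's, and the Cauchy–Schwarz inequalities, and basic facts about finite fields.
2. We use the same reconstruction lemma to reprove the exponential lower bound of [GHLLO26] for $\mathsf{nKt}$, including its version for dense languages.

The remaining theorems of [GHLLO26] are not treated here.

### 1.2 Results

**Complexity measures.** A program $\Pi$ receives a side string $u$, coins $r$, and a nondeterministic guess. It *yields $x$ in time $t$* on $(u,r)$ if every guess leads to the output $x$ or $\bot$ within $t$ steps, and some guess leads to $x$. It is a *time-$t$ description of $x$ given $u$* if this happens with probability at least $2/3$ over $r$.

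The measure $\mathsf{rnKt}(x\mid u)$ is the minimum of $|\Pi|+\lceil\log t\rceil$ over such descriptions, and $\mathsf{nKt}(x\mid u)$ is the same minimum for programs without coins. SoI holds for $\mathsf{rnKt}$ *with error $e(n)$* if, for all $x,y\in\{0,1\}^n$,
$$\mathsf{rnKt}(x,y)\ \ge\ \mathsf{rnKt}(x)+\mathsf{rnKt}(y\mid x)-e(n).$$

**Problems and constructions.** Let $\mathcal C=\mathsf{pr\text{-}BPTIME}[n^{\mathsf{polylog}\,n}]^{\|\mathsf{NP}}$, where $\|$ denotes nonadaptive queries. The promise problem $\mathsf{Gap\text{-}MrnKtP}[s_1,s_2]$ is to accept $n$-bit strings with $\mathsf{rnKt}\le s_1(n)$ and reject those with $\mathsf{rnKt}\ge s_2(n)$. A promise problem $P=(\mathcal{YES},\mathcal{NO})$ is *half-dense* if $|\mathcal{YES}\cap\{0,1\}^n|\ge 2^{n-1}$.

A *construction for $P$ within budget $B(n)$* is a machine $A$ together with functions $\ell,t$ such that:

- $\ell(n)+\log t(n)<B(n)$; and
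- for infinitely many $n$, there are $\alpha_n\in\{0,1\}^{\ell(n)}$ and $x_n\in\{0,1\}^n\setminus\mathcal{NO}$ such that $A(1^n,\alpha_n)$ yields $x_n$ in time $t(n)$ with probability at least $2/3$.

Conditions on lengths are understood for all sufficiently large $n$.

**Theorem 1 (Correspondence Theorem; [GHLLO26, Theorem 6]).** *The following are equivalent. Each item asserts the existence of its own constant $c\ge1$.*

- **(i)** *(SoI) SoI holds for $\mathsf{rnKt}$ with error $\log^c n$.*
- **(ii)** *(Meta-complexity) $\mathsf{Gap\text{-}MrnKtP}[n-\log^c n,\,n-1]\in\mathcal C$.*
- **(iii)** *(Natural property) Some half-dense $P\in\mathcal C$ has every $n$-bit $x$ with $\mathsf{rnKt}(x)<n-\log^c n$ in $\mathcal{NO}$.*
- **(iv)** *(Hardness of explicit constructions) Some half-dense $P\in\mathcal C$ has no construction within budget $n-\log^c n$.*

For the second result, let $\mathsf{MnKtP}=\{(x,1^s):\mathsf{nKt}(x)\le s\}$. Call a language *dense* if, for some constant $b$, it contains at least $2^n/n^b$ strings of each length $n$.

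**Theorem 2 (Lower Bound for $\mathsf{nKt}$; [GHLLO26, Theorem 8]).** *Let $1/2<\gamma<1$ and $\delta=(\gamma-1/2)/40$. No dense language $L\subseteq\{x:\mathsf{nKt}(x)\ge\gamma|x|\}$ belongs to $\mathsf{NTIME}[2^{\delta n}]\cap\mathsf{coNTIME}[2^{\delta n}]$. Consequently, $\mathsf{MnKtP}\notin\mathsf{NTIME}[2^{\varepsilon n}]\cap\mathsf{coNTIME}[2^{\varepsilon n}]$ for some $\varepsilon>0$.*

## 2 Techniques

**From SoI to an algorithm.** Under SoI, a string $x$ has a fast, nearly optimal description $\Pi$, and a very short program $v$ produces $\Pi$ from $x$. Both facts come from [HMO26]. For the first we use the argument of [GHLLO26], credited there to Hanlin Ren. Running $v$ and $\Pi$ inside a single $\mathsf{NP}$ query is also an idea of [GHLLO26].

Our simplification is that neither program's output has to be determined, and $v$ need not be checked for single-valuedness. We ask whether some output of $v$ can print $x$, and whether some output of $v$ can misbehave. The answers "yes" and "no" already exhibit a short program that yields $x$.

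**From a natural property to SoI.** As in [Hir22, GK22], we turn $x$ and $y$ into a string that the property does not rule out. We use Trevisan's generator [Tre01] with the code of [AGHP92]. Its design consists of the polynomial graphs of [NW94], analyzed as in [HR03] and arranged in blocks as in [RRV02]; this combination appears in [MZT11].

The closest earlier work is [BLvM05], which decodes Trevisan's generator nondeterministically. It uses the average number of positive $\mathsf{NP}$ answers as advice, a device going back to [FF93]. The simplification lies in how these ingredients are arranged. We first estimate the biases of a next-bit predictor, allowing different paths to obtain different estimates. We then guess a codeword correlated with the estimates and check a short hash, as in [Gur03]. Every sufficiently accurate estimate selects the same string, so there is no small success probability to amplify.

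**The lower bound.** We follow the plan of [GHLLO26], which builds on [Ron04, Hir22]: guess a hard string to remove randomness, then iteratively construct a string that is too complex. Our decoder has no coins of its own, so only the estimates need derandomizing. Each iteration uses one generator call followed by a brute-force suffix.

## 3 Preliminaries

We use the computational model of [GHLLO26]: a time-efficient universal machine with sequential access to coins and guesses. A time-$t$ description remains a description for every larger time bound.

All time bounds below are $2^{O(n)}$, where $n$ is the current length parameter. Hence a fixed machine with advice $\alpha$ and running time $t$ gives a program of length $|\alpha|+O(\log n)$ and time $t\cdot\mathsf{poly}(n)$. Programs can be simulated with a clock at the same overhead, with timeouts treated as $\bot$.

Let $\kappa$ denote $\mathsf{nKt}$ or $\mathsf{rnKt}$. For strings of length $O(n)$, we freely use the following immediate facts:

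- An $n$-bit string $x$ has $\kappa(x\mid u)\le n+O(\log n)$.
- If $x$ is computable in polynomial time from $x'$ and $\ell$ advice bits, then $\kappa(x\mid u)\le\kappa(x'\mid u)+\ell+O(\log n)$.
- If $u'$ is computable in polynomial time from $u$ and $\ell$ advice bits, then $\kappa(x\mid u)\le\kappa(x\mid u')+\ell+O(\log n)$.

At least half of all $n$-bit strings have $\kappa(x)\ge n$. Indeed, printing $x$ takes at least two steps, so $\kappa(x)<n$ requires a program of length at most $n-2$. Each program describes at most one string.

## 4 Tools for Nondeterministic Kolmogorov Complexity

### 4.1 Amplification and Composition

**Lemma 3.** *For strings of length $O(n)$:*

- **(a)** *A time-$t$ description can be given failure probability $2^{-n}$, using $O(\log n)$ more bits and time $t\cdot\mathsf{poly}(n)$.*
- **(b)** *A time-$t_1$ description of $x$ and a time-$t_2$ description of $y$ given $x$ combine into a description of $(x,y)$. Its length is the sum of their lengths plus $O(\log n)$, and its time is $\max(t_1,t_2)\cdot\mathsf{poly}(n)$.*

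*Proof.* For (a), run $O(n)$ clocked copies with independent coins, guessing a path in each. Output a string if more than half of the copies output it, and output $\bot$ otherwise. By Hoeffding's inequality, except with probability $2^{-n}$, more than half of the copies yield the correct string. That string can then win the vote, and no other string can.

For (b), apply (a) to both programs and run them in sequence. ∎

### 4.2 Estimating a Test

A *test* is a function $\mu:\{0,1\}^N\to[0,1]$, one for each $N$. For $|s|\le N$, write $\mu(s)$ for the average of $\mu$ over the $N$-bit extensions of $s$. Thus $\mu(s)=(\mu(s0)+\mu(s1))/2$ when $|s|<N$.

**Definition 4.** A test has *$\kappa$-cost* $\lambda(N)$ if, for every constant $a$, some nondeterministic machine does the following for all large $N$. It receives $1^N$, any list of at most $N^a$ strings $s$ of length at most $N$, and suitable advice $\alpha$, which may depend on the list. It runs in time $t$, where $|\alpha|+\log t\le\lambda(N)$, and:

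- some path does not output $\bot$;
- every such path outputs estimates of all the listed values $\mu(s)$, each with error at most $N^{-a}$.

For $\kappa=\mathsf{rnKt}$, the machine has coins and these conditions must hold with probability at least $2/3$. Different paths may output different estimates.

**Lemma 5.** *Let $A$ be a randomized algorithm with nonadaptive $\mathsf{NP}$ queries and running time $t=2^{\mathsf{polylog}\,N}$. The test $\mu(u)=\Pr[A\text{ accepts }u]$ has $\mathsf{rnKt}$-cost $\mathsf{polylog}\,N$.*

*Proof.* Assume the oracle is SAT. Let the list have $M$ strings, and let $\eta$ be the required accuracy. A *trial* runs $A$ once on a random extension of each listed string. The coins of a trial determine its queries, of which there are at most $Q=Mt$. Let $\nu$ be the expected number of satisfiable queries in a trial.

Perform $K=\lceil51Q^2/\eta^2\rceil$ independent trials, and let $Y$ be the total number of satisfiable queries, counted with multiplicity. By Chebyshev's inequality, except with probability $(16Q^2+M)/(\eta^2K)\le1/3$, both of the following hold:

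- $|Y-K\nu|\le\eta K/4$;
- with correct oracle answers, the acceptance frequency of each listed $s$ is within $\eta/2$ of $\mu(s)$.

The advice is $K$ and $h=\max(0,\lceil K\nu-\eta K/4\rceil)$. The machine guesses at least $h$ of the queries together with satisfying assignments, and outputs $\bot$ if any assignment is invalid. It answers "yes" to exactly these queries and reports the resulting frequencies.

Since $Y\ge h$, a valid path exists. Any valid path gives at most $Y-h\le\eta K/2$ wrong answers. It therefore corrupts at most $\eta K/2$ trials and moves each frequency by at most $\eta/2$. The advice length and the logarithm of the running time are $O(\log(Q/\eta))$. ∎

### 4.3 Guess-and-Check Reconstruction

**Lemma 6.** *For every constant $b\ge1$ there is a generator $G_k(x,z)\in\{0,1\}^k$, defined for $k\le N$ and $|x|\le N^2$, with $|z|=O(\log^4N)$ and running time $\mathsf{poly}(N)$, that has the following property. Let $\mu$ have $\kappa$-cost $\lambda(N)=O(N)$, let $N$ be large, and let $|w|+k\le N$. If*
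$$\bigl|\mathbf E_z\,\mu(w\,G_k(x,z))-\mu(w)\bigr|>N^{-b},$$
*then $\kappa(x\mid w)\le k+\lambda(N)+O(\log N)$.*

*Proof.* Set $\varepsilon=N^{-b-1}$. Let $q$ be the least power of two with $2^{q/2}>8N^2/\varepsilon^2$, so that $q=O(\log N)$.

**The code.** Let $F$ be the field with $2^{q/2}$ elements, identified linearly with $\mathbb F_2^{q/2}$. Regard $x$ as the polynomial $x(\xi)=\sum_jx_j\xi^{j-1}$ over $F$. For $\omega=(\xi,\zeta)\in F^2=\{0,1\}^q$, let $f_x(\omega)$ be the inner product of $x(\xi)$ and $\zeta$ modulo 2. Put $\chi_x=(-1)^{f_x}$ and $\langle g,g'\rangle=\mathbf E_\omega\,g(\omega)g'(\omega)$. Distinct strings $x,x'$ of equal length satisfy
$$\langle\chi_x,\chi_{x'}\rangle=\Pr_\xi[x(\xi)=x'(\xi)]\le N^2/|F|<\varepsilon^2/8.\tag{1}$$

**The generator.** The output consists of blocks with independent seeds. When $R\ge1$ output bits remain, the next block has size $m=q^d$, the largest power of $q$ not exceeding $\max(1,R/3)$.

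The seed of a block is an array $z:\mathbb F_q\times\mathbb F_q\to\{0,1\}$. For each polynomial $p$ over $\mathbb F_q$ of degree less than $d$, in a fixed order, the block contains the bit $f_x(z_p)$, where $z_p=(z(\theta,p(\theta)))_{\theta\in\mathbb F_q}$. (For $d=0$, only $p=0$ occurs.) Since $m\ge R/(3q)$, there are $O(q\log N)$ blocks, and the total seed length is $O(\log^4N)$.

Let $\operatorname{agr}(p,p')$ be the number of points at which $p$ and $p'$ agree. At most $q^{d-|I|}$ polynomials $p'\ne p$ agree with $p$ on a given set $I$, so
$$\sum_{p'\ne p}2^{\operatorname{agr}(p,p')}\le\sum_{I\subseteq\mathbb F_q}q^{d-|I|}=m(1+1/q)^q<3m.\tag{2}$$
The left side is therefore at most $R$: either $3m\le R$, or $m=1$ and the sum is empty.

**The hybrid.** Write $G_{<i}$ and $G_{\le i}$ for prefixes of the output. By telescoping, there are $i\le k$ and a sign $\sigma$ with
$$\sigma\cdot\mathbf E_z\bigl[\mu(wG_{<i})-\mu(wG_{\le i})\bigr]>\varepsilon.$$
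Suppose bit $i$ belongs to the polynomial $p$, in a block that began with $R$ bits remaining. Fix all seed bits except $\omega=z_p$ so that the inequality still holds, and write $s(\omega)=wG_{<i}$.

The earlier blocks are now $k-R$ fixed bits. The bit belonging to $p'\ne p$ in the current block depends on only $\operatorname{agr}(p,p')$ coordinates of $\omega$. By (2), the truth tables of all these bits occupy at most $R$ bits. Thus $s(\cdot)$ is computable from $w$, the integers $N,k,i$, and at most $k$ stored bits.

Define
$$g(\omega)=\tfrac{\sigma}{2}\bigl(\mu(s(\omega)1)-\mu(s(\omega)0)\bigr).$$
For any bit $\beta$ we have $\mu(s)-\mu(s\beta)=(-1)^\beta(\mu(s1)-\mu(s0))/2$. So the hybrid inequality says exactly that $\langle g,\chi_x\rangle>\varepsilon$.

**The hash.** Let $S$ be the set of strings $x'$ of length $|x|$ with $\langle g,\chi_{x'}\rangle\ge\varepsilon/2$. Since $|g|\le1$, Cauchy–Schwarz and (1) give
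$$(|S|\varepsilon/2)^2\le\Bigl\|\sum_{x'\in S}\chi_{x'}\Bigr\|^2\le|S|+|S|^2\varepsilon^2/8.$$
Hence $|S|\le8/\varepsilon^2$, and so $|S|N^2<|F|$. It follows that some $\xi_0\in F$ satisfies $x'(\xi_0)\ne x(\xi_0)$ for all $x'\in S\setminus\{x\}$.

**The decoder.** Store the at most $k$ bits specifying $s(\cdot)$, the values $N,k,i,|x|,\sigma,\xi_0,x(\xi_0)$, and the estimator's advice for the list of all strings $s(\omega)0$ and $s(\omega)1$. This list has $2^{q+1}=\mathsf{poly}(N)$ entries. Given $w$, proceed as follows.

1. Run the estimator to obtain $\tilde g$ with $|\tilde g-g|\le\varepsilon/4$ pointwise. If it outputs $\bot$, do the same.
2. Guess $x'$ of length $|x|$. Output $x'$ if $x'(\xi_0)=x(\xi_0)$ and $\langle\tilde g,\chi_{x'}\rangle\ge3\varepsilon/4$. Otherwise output $\bot$.

Suppose the conditions of Definition 4 hold. For every $\tilde g$ the estimator can output, $x$ passes the check. Any string that passes lies in $S$ and has the stored hash, so it equals $x$. The decoder therefore yields $x$, and its length plus the logarithm of its time is at most $k+\lambda(N)+O(\log N)$. ∎

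## 5 The Correspondence: Proof of Theorem 1

We prove (i) ⇒ (ii) ⇒ (iii) ⇒ (i), and then (iii) ⇔ (iv).

### 5.1 From SoI to Meta-Complexity

Throughout this subsection, assume SoI with error $e=\lceil\log^cn\rceil$, where $c\ge1$. By padding with zeros, SoI holds with error $O(e)$ for any two strings of length at most $n$.

**Lemma 7.** *Every $x\in\{0,1\}^n$ has a description of length $\mathsf{rnKt}(x)+O(e)$ and time $2^{O(e)}$.*

*Proof.* For each split $x=uv$, fix optimal descriptions of $u$ and of $v$ given $u$. Let their lengths be $\ell_u,\ell_v$ and their times $t_u,t_v$. SoI and Lemma 3(b) give
$$\ell_u+\ell_v+\log t_u+\log t_v-O(e)\ \le\ \mathsf{rnKt}(x)\ \le\ \ell_u+\ell_v+\log\max(t_u,t_v)+O(\log n).$$
So every split satisfies $\min(t_u,t_v)\le\tau$, for a fixed $\tau=2^{O(e)}$.

Take the longest prefix $u$ with $t_u\le\tau$; the empty prefix qualifies. If $u=x$, we are done. Otherwise write $x=u\beta v$ with $\beta$ a bit. Then $t_{u\beta}>\tau$, so the chosen description of $v$ given $u\beta$ runs in time at most $\tau$.

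Combine this description with that of $u$ and the bit $\beta$. The resulting time is $2^{O(e)}$. Up to $O(\log n)$, the length is at most $\mathsf{rnKt}(u\beta)+\mathsf{rnKt}(v\mid u\beta)$, which is at most $\mathsf{rnKt}(x)+O(e)$ by SoI. ∎

**Lemma 8.** $\mathsf{Gap\text{-}MrnKtP}[n-O(e),\,n-1]\in\mathsf{pr\text{-}BPTIME}[2^{O(e)}]^{\|\mathsf{NP}}$.

*Proof.* By Lemmas 7 and 3(a), there is a constant $c_1$ such that every $n$-bit $x$ has a description $\Pi$ of length at most $\mathsf{rnKt}(x)+c_1e$, time $2^{c_1e}$, and failure probability $2^{-n}$.

Suppose $|\Pi|\le n$. A program containing $\Pi$ can both print it and run it, so SoI gives
$$\mathsf{rnKt}(\Pi\mid x)\le\mathsf{rnKt}(x,\Pi)-\mathsf{rnKt}(x)+O(e)=O(e).$$
Apply Lemma 3(a) again. For an integer constant $c_2\ge c_1$, we obtain a description $v^*$ of $\Pi$ given $x$ with length at most $c_2e$, time $T=2^{c_2e}$, and failure probability $2^{-n}$. Put $s=n-c_2e-2$.

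**The algorithm.** On input $x$, sample $r,r_1,\dots,r_{2n}\in\{0,1\}^T$. For each $v$ of length at most $c_2e$, let $S_v$ be the set of strings of length at most $s$ that some path of $v$ outputs on $(x,r)$ within $T$ steps. Ask two queries:

1. Is there $\Pi'\in S_v$ that, for every $j$, has a path on coins $r_j$ outputting $x$ within $T$ steps?
2. Is there $\Pi'\in S_v$ that, for some $j$, has a path on coins $r_j$ failing to output $x$ or $\bot$ within $T$ steps?

Accept if some $v$ receives the answers "yes" and "no", in that order. These are nonadaptive $\mathsf{NP}$ queries, and the running time is $2^{O(e)}$.

**Completeness.** If $\mathsf{rnKt}(x)\le s-c_1e$, then $|\Pi|\le s$. Except with probability $(2n+1)2^{-n}$, we have $S_{v^*}=\{\Pi\}$, and $\Pi$ yields $x$ on every $r_j$. The algorithm then accepts.

**Soundness.** If the algorithm accepts, a witness $\Pi'$ to the first query has length at most $s$. By the answer to the second query, it yields $x$ in time $T$ on every $r_j$.

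If $\mathsf{rnKt}(x)\ge n-1$, no program of length at most $s$ is a time-$T$ description of $x$, because $s+\log T=n-2$. By a union bound over programs, the acceptance probability is at most $2^{s+1}(2/3)^{2n}\le(8/9)^n$. ∎

This proves (i) ⇒ (ii). For (ii) ⇒ (iii), exchange the two sides of the gap problem. The resulting problem is half-dense by the count in Section 3.

### 5.2 From Natural Properties to SoI

Assume (iii), and let $A$ decide $P$ with error at most $1/10$ on the promise. Fix $x,y\in\{0,1\}^n$ and put $N=2n$. Let $\mu$ be the acceptance probability of $A$ on $N$-bit strings. We write $\gtrsim$ for an inequality that holds up to an additive $\mathsf{polylog}\,n$.

Since $P$ is half-dense, $\mu$ has value at least $0.45$ on the empty string. Moreover,
$$\mu(w)>1/10\quad\Longrightarrow\quad\mathsf{rnKt}(w)\gtrsim|w|.\tag{3}$$
Indeed, some $N$-bit extension of such a $w$ lies outside $\mathcal{NO}$, and so has complexity $\gtrsim N$. That extension can be obtained from $w$ using $N-|w|$ further bits.

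By Lemma 5, $\mu$ has $\mathsf{rnKt}$-cost $\lambda=\mathsf{polylog}\,n$. Take the generator of Lemma 6 with $b=1$. Let $\Delta=\mathsf{polylog}\,n$ be an integer exceeding the term $\lambda+O(\log N)$ in that lemma, and large enough that all $n$-bit strings have conditional complexity at most $n+\Delta$.

Set $k=\max(0,\mathsf{rnKt}(x)-\Delta)\le n$. By the contrapositive of Lemma 6, or trivially if $k=0$, some $u=G_k(x,z)$ satisfies $\mu(u)\ge0.45-1/N$.

Now set $k'=\max(0,\mathsf{rnKt}(y\mid u)-\Delta)\le n$. In the same way, some $v=G_{k'}(y,z')$ satisfies $\mu(uv)\ge0.45-2/N>1/10$.

The seeds have polylogarithmic length. Given them, $uv$ is computable from $(x,y)$, and $u$ from $x$, in polynomial time. Using (3),
$$\mathsf{rnKt}(x,y)\gtrsim\mathsf{rnKt}(uv)\gtrsim k+k'\gtrsim\mathsf{rnKt}(x)+\mathsf{rnKt}(y\mid u)\gtrsim\mathsf{rnKt}(x)+\mathsf{rnKt}(y\mid x).$$
This proves (iii) ⇒ (i).

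### 5.3 Explicit Constructions

As observed in [GHLLO26], items (iii) and (iv) are reformulations of each other.

Suppose $P$ satisfies (iii) with exponent $c$. A construction within budget $n-\log^{c+1}n$ would give infinitely many $x_n\notin\mathcal{NO}$ with
$$\mathsf{rnKt}(x_n)<n-\log^{c+1}n+O(\log n)<n-\log^cn,$$
which is impossible. So (iv) holds.

Conversely, suppose $P$ satisfies (iv) with exponent $c$ but violates (iii) with exponent $c+1$. Then infinitely many $x_n\notin\mathcal{NO}$ have $\mathsf{rnKt}(x_n)<n-\log^{c+1}n$. Give their optimal descriptions as advice to the universal machine, and set $\ell=0$ and $t=1$ at all other lengths. This is a construction within budget $n-\log^cn$, a contradiction.

Theorem 1 follows. ∎

## 6 Hardness of $\mathsf{MnKtP}$: Proof of Theorem 2

Suppose $L$ is a counterexample, with density at least $N^{-b}$ at every large length $N$. A nondeterministic program can test an $N$-bit string for membership in $L$ in time $2^{\delta N}\mathsf{poly}(N)$, by guessing the answer and a certificate. Let $\mu$ be the indicator function of $L\cap\{0,1\}^N$.

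**Claim 9.** *The test $\mu$ has $\mathsf{nKt}$-cost $15\delta N$.*

*Proof.* We first show that it has cost $4N$. For a list of $M$ strings and accuracy $\eta$, use the pairwise independent points $u_j=j\rho+\rho'$ in $\mathbb F_{2^N}$. Here $\rho,\rho'$ are random, and $j$ ranges over $\lceil M/\eta^2\rceil$ distinct field elements. Estimate $\mu(s)$ by averaging over the extensions of $s$ by prefixes of the $u_j$.

By Chebyshev's inequality and a union bound, some pair $(\rho,\rho')$ works for the whole list. This pair and an irreducible polynomial defining the field take $3N$ advice bits. The time is $2^{\delta N}\mathsf{poly}(N)$, so the cost is at most $4N$.

To improve the cost, guess a string $h\in L$ of length $14N$ and verify its membership. Such strings exist, and each has $\mathsf{nKt}(h)\ge7N$. Hence $\mathsf{nKt}(h\mid s)\ge6N-O(\log N)$ for every $s$ with $|s|\le N$.

Apply Lemma 6 with $\lambda=4N$ and the required accuracy $N^{-a}$. Its conclusion would bound $\mathsf{nKt}(h\mid s)$ by $5N+O(\log N)$. Therefore
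$$\bigl|\mathbf E_z\,\mu(s\,G_{N-|s|}(h,z))-\mu(s)\bigr|\le N^{-a}.$$
Compute this average exactly for each listed $s$, by trying all seeds. This needs no advice and takes time $2^{14\delta N+o(N)}$. ◇

Let $n$ be a large power of two, and put $M_i=2n-n/2^i$ for $0\le i\le\log n$. We construct strings $s_i\in L$ of length $M_i$. Let $s_0$ be the lexicographically first $n$-bit string of $L$.

Given $s_i$ with $i<\log n$, put $k=M_i/2$ and $N=k+n=M_{i+1}$. Since $M_i\ge N/2$,
$$\mathsf{nKt}(s_i)\ge\gamma M_i=k+40\delta M_i\ge k+20\delta N.$$
By Claim 9 and Lemma 6, applied with exponent $b+1$,
$$\mathbf E_z\,\mu(G_k(s_i,z))\ge N^{-b}-N^{-b-1}>0.$$
So $G_k(s_i,z)\,u\in L$ for some seed $z$ and some $u\in\{0,1\}^n$. Let $s_{i+1}$ be the first such string found by exhaustive search over $(z,u)$.

The whole construction is a single-valued nondeterministic program of length $O(\log n)$. It makes $2^{n+o(n)}$ membership tests, all at lengths below $2n$. Its final string therefore has $\mathsf{nKt}$ complexity at most $(1+2\delta)n+o(n)$. But this string lies in $L$ and has length $2n-1$, so its complexity is at least $\gamma(2n-1)=(1+80\delta)n-\gamma$. This is a contradiction.

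Finally, $\{x:\mathsf{nKt}(x)\ge|x|\}$ is dense, and it reduces to the complement of $\mathsf{MnKtP}$ with linear growth in input length. The case $\gamma=3/4$ thus gives the lower bound for $\mathsf{MnKtP}$. ∎
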